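\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}

\begin{document}

\title[Operator norms without chaining]{On operator norms of Gaussian matrices: a proof without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Gu\'edon, Hinrichs, Litvak and Prochno for the norm from $\ell_{p^*}^n$ to $\ell_q^m$, $1<p^*\le 2\le q<\infty$, of a matrix with independent centered Gaussian entries. Majorizing measures are replaced by a greedy descent and one union bound. The factor $p^{5/q}$ in the estimate improves to $p^{1/q}$.
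\end{abstract}
\maketitle

\section{Introduction and main results}

Norms of random matrices between $\ell_p$ spaces have been a tool of Banach space theory since the 1970s, when Bennett, Goodman and Newman \cite{BGN} estimated them for bounded independent entries and applied the result to summing operators. For the spectral norm and i.i.d.\ symmetric entries, Seginer \cite{Seg} showed that the longest row or column determines the order of the expectation. Gaussian entries with unequal variances are harder to handle. After work of Lata{\l}a \cite{L}, Bandeira and van Handel \cite{BvH}, and van Handel \cite{vH}, among others, the spectral case was settled by Lata{\l}a, van Handel and Youssef \cite{LvHY}.

Gu\'edon, Hinrichs, Litvak and Prochno \cite{GHLP} considered the norm from $\ell_{p^*}^n$ to $\ell_q^m$ for $p^*\le2\le q$. They bounded it up to a factor $(\log m)^{1/q}$ and conjectured that this factor can be removed. Their argument is a reduction to a deviation inequality of Gu\'edon and Rudelson \cite{GR}, in the improved form of \cite{GMPT}. The difficulty lies in that inequality, which is proved by constructing majorizing measures.

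The conjecture was later confirmed by Lata{\l}a and Strzelecka \cite{LS}, by a much longer argument and with constants polynomial in $p$ and $q$. Bednorz, Martynek and Meller \cite{BMM} have proposed a chaining proof of the sharp dependence on $p$ and $q$, and Pellegrino and Teixeira \cite{PT1} have treated the other ranges of exponents. These results contain no logarithmic factor, but as stated they do not give the coefficient $2^{1/q}\gamma_q$ that appears in \cite{GHLP} and in Theorem~\ref{thm:main} below.

The aim of this note is to prove the theorem of \cite{GHLP} directly. We use only Hoeffding's inequality and, to bound the longest row, Gaussian concentration.

Throughout, $g$ and $g_{ij}$ are independent standard Gaussian variables, $\gamma_r=(\E|g|^r)^{1/r}$, and $1/p+1/p^*=1$. Given a real matrix $(a_{ij})_{i\le m,\,j\le n}$, put $G=(a_{ij}g_{ij})_{i\le m,\,j\le n}$ and
\[
D_1=\max_{i\le m}\|(a_{ij})_{j=1}^n\|_p,\qquad
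D_2=\max_{j\le n}\|(a_{ij})_{i=1}^m\|_q .
\]

\begin{theorem}\label{thm:main}
Let $m\ge2$ and $1<p^*\le2\le q<\infty$. Then
\begin{align*}
\E\,\|G:\ell_{p^*}^n\to\ell_q^m\|
&\le\big(\E\,\|G:\ell_{p^*}^n\to\ell_q^m\|^q\big)^{1/q}\\
&\le C\,(p\log m)^{1/q}\Big[\gamma_pD_1+\gamma_q\,\E\max_{i,j}|a_{ij}g_{ij}|\Big]
+2^{1/q}\gamma_qD_2,
\end{align*}
where $C$ is an absolute constant.
\end{theorem}

This is \cite[Theorem 1.1]{GHLP}, with $p^{1/q}$ in place of $p^{5/q}$. As in that paper, the bound is a special case of one for matrices with independent rows.

\begin{theorem}\label{thm:rows}
Let $m\ge2$ and $1<p^*\le2\le q<\infty$. Let $X$ be an $m\times n$ random matrix with independent rows $X_1,\dots,X_m$, and put
\[
\sigma=\sup_{\|y\|_{p^*}\le1}\big(\E\|Xy\|_q^q\big)^{1/q},\qquad R=\max_{i\le m}\|X_i\|_p .
\]
Then, with an absolute constant $C$,
\[
\big(\E\,\|X:\ell_{p^*}^n\to\ell_q^m\|^q\big)^{1/q}\le 2^{1/q}\sigma+C\,(p\log m)^{1/q}\,(\E R^q)^{1/q}.
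\]
\end{theorem}

Apart from the power of $p$, this is the one-sided consequence of \cite{GR,GMPT} that is used in \cite{GHLP}. For $p=q=2$ it goes back to Rudelson \cite{Rud}. What we contribute is the proof, which has two steps. First, $k$ steps of a greedy descent approximate any $y$ in the unit ball by one of $m^{5k}$ vectors, and the errors are square summable in $k$. Second, a union bound over these vectors shows that, up to those errors, the $2l$-th largest coordinate of $Xy$ is at most the $l$-th largest coordinate of $X'y$, where $X'$ is an independent copy of $X$. Summing over $l$ gives the theorem.

Several of the ideas are borrowed. The descent is a variant of the $p$-norm perceptron \cite{GLS}, and Zhang \cite{Zh} used mistake bounds for such algorithms to estimate covering numbers in the supremum norm. Square summability of the errors takes the place of Talagrand's ellipsoid theorem \cite[Section 4.1]{Tal}. The closest work in method is the proof of Bourgain's $\Lambda(p)$ theorem by Burstein, Iosevich and Krause \cite{BIK}. There, too, one greedy descent controls all scales and is followed by a union bound, and the authors announce applications to other sampling problems. A Euclidean greedy approximation of the same kind occurs in \cite{PT2}. Random exchange between two independent samples is the device of Vapnik and Chervonenkis \cite{VC}.

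\begin{remark}
The assumption $m\ge2$ is implicit in \cite{GHLP}. For $m=1$ the logarithm vanishes, and the bound fails for $a_{1j}=1$ and large $n$. Adding a zero row shows that it then holds with $\log2$ in place of $\log m$. We write the spaces as $\ell_{p^*}^n$ and $\ell_q^m$, in agreement with the shape of $G$ and with the proof in \cite{GHLP}.
\end{remark}

\section{Notation and Preliminaries}

The letter $C$ stands for absolute constants, not necessarily the same at each occurrence. Logarithms are natural, $B_p^n$ is the unit ball of $\ell_p^n$, and $|U|$ is the cardinality of a set $U$. For $u\in\R^m$, let $u_1^*\ge\dots\ge u_m^*$ be the numbers $|u_i|$ in nonincreasing order. Note that $|u_l^*-w_l^*|\le\|u-w\|_\infty$ for all $l$.

For $2\le p<\infty$ let $\phi(v)=\frac12\|v\|_p^2$. This function is $C^1$ on $\R^n$, with $\nabla\phi(0)=0$, and it is $C^2$ away from the origin. For $v\neq0$ its second derivative in a direction $w$ equals
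\[
(p-1)\|v\|_p^{2-p}\sum_j|v_j|^{p-2}w_j^2-(p-2)\|v\|_p^{2-2p}\Big(\sum_j|v_j|^{p-2}v_jw_j\Big)^2,
\]
which is at most $(p-1)\|w\|_p^2$ by H\"older's inequality. Integrating twice gives the familiar smoothness inequality
\begin{equation}\label{eq:smooth}
\phi(v+w)\le\phi(v)+\langle\nabla\phi(v),w\rangle+\frac{p-1}{2}\,\|w\|_p^2,\qquad v,w\in\R^n .
\end{equation}

We need two classical tail bounds. Hoeffding's inequality states that for independent uniform signs $\eps_i$, and real numbers $c_i$ with $\sum_ic_i^2\le s$,
\begin{equation}\label{eq:hoeff}
\Pro\Big(\sum_ic_i\eps_i\ge t\Big)\le e^{-t^2/(2s)},\qquad t>0.
\end{equation}
Next, let $f$ be a function of a standard Gaussian vector that is $b$-Lipschitz for the Euclidean norm, and let $M$ be a median of $f$. The Gaussian isoperimetric inequality \cite{Bor,ST} gives $\Pro(f>M+t)\le\Pro(bg>t)$ for $t\ge0$. If $f\ge0$, then $M\le2\,\E f$, and therefore
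\begin{equation}\label{eq:gauss}
\Pro(f>2\,\E f+t)\le\Pro(b|g|>t),\qquad t\ge0 .
\end{equation}

\section{Proof of the main result}

Fix $m\ge2$ and $2\le p,q<\infty$. The first two lemmas carry out the two steps described in the introduction and yield Theorem~\ref{thm:rows}. The third evaluates $\sigma$ and $R$ in the Gaussian case.

\begin{lem}\label{lem:greedy}
Let $\mathcal X\subset B_p^n$ be a nonempty set of at most $2m$ vectors. There are sets $U_0,\dots,U_{m-1}\subset\R^n$ with $|U_k|\le m^{5k}$ such that, for every $y\in B_{p^*}^n$, the numbers
\[
d_k=d_k(y)=\min_{z\in U_k}\,\max_{x\in\mathcal X}|\langle x,y-z\rangle|
\]
satisfy $d_k\le1$ and $\sum_{k=0}^{m-1}d_k^2\le p$.
\end{lem}

\begin{proof}
Let $W$ consist of the vectors $sx/(p-1)$ with $x\in\mathcal X$ and $s\in\frac1m\mathbb Z\cap[-1,1]$. Then $|W|\le4m^2+1\le m^5$. Let $V_k$ be the set of sums of $k$ elements of $W$, with $V_0=\{0\}$, and put $U_k=\nabla\phi(V_k)$. Thus $|U_k|\le m^{5k}$. Since $0\in U_k$, we have $d_k\le1$.

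Fix $y\in B_{p^*}^n$ and let $F(v)=\phi(v)-\langle v,y\rangle$. Then $F(0)=0$ and $F(v)\ge\frac12\|v\|_p^2-\|v\|_p\ge-\frac12$. Start from $v_0=0$. Given $v_k\in V_k$, the definition of $d_k$ provides $x\in\mathcal X\cup(-\mathcal X)$ with $\langle x,y-\nabla\phi(v_k)\rangle\ge d_k$. Put $s=\lfloor md_k\rfloor/m$ and $v_{k+1}=v_k+sx/(p-1)\in V_{k+1}$. By \eqref{eq:smooth},
\[
F(v_k)-F(v_{k+1})\ge\frac{2sd_k-s^2}{2(p-1)}=\frac{d_k^2-(d_k-s)^2}{2(p-1)}\ge\frac{d_k^2-m^{-2}}{2(p-1)} .
\]
The left sides, for $0\le k<m$, add up to $-F(v_m)\le\frac12$. Hence $\sum_kd_k^2\le p-1+1/m\le p$.
\end{proof}

For $m\times n$ matrices $P$ and $Q$ define
\[
\Delta(P,Q)=\sup_{y\in B_{p^*}^n}\big(\|Py\|_q-2^{1/q}\|Qy\|_q\big)\ge0 .
\]

\begin{lem}\label{lem:swap}
Fix vectors $x_{i,\eta}\in\R^n$, where $i\le m$ and $\eta=\pm1$. Let $\eps_1,\dots,\eps_m$ be independent uniform signs, and let $P$ and $Q$ be the matrices with $i$-th rows $x_{i,\eps_i}$ and $x_{i,-\eps_i}$, respectively. Then
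\[
\big(\E\,\Delta(P,Q)^q\big)^{1/q}\le C\,(p\log m)^{1/q}\max_{i,\eta}\|x_{i,\eta}\|_p .
\]
\end{lem}

\begin{proof}
By homogeneity we may assume that the maximum equals $1$. We first show that for fixed $z\in\R^n$ and $1\le l\le m/2$,
\begin{equation}\label{eq:single}
\Pro\big((Pz)_{2l}^*>(Qz)_l^*\big)\le e^{-l/6}.
\end{equation}
Let $S$ be a fixed set of $3l$ pairs $(i,\eta)$ giving the largest values of $|\langle x_{i,\eta},z\rangle|$, and let $\tau$ be the smallest of these $3l$ values. If fewer than $2l$ pairs in $S$ correspond to rows of $P$, then more than $l$ correspond to rows of $Q$, and so $(Pz)_{2l}^*\le\tau\le(Qz)_l^*$. The event in \eqref{eq:single} therefore forces $\sum_{(i,\eta)\in S}\eta\eps_i\ge2l-l=l$. This sum has the form $\sum_ic_i\eps_i$ with $c_i\in\{-1,0,1\}$ and $\sum_ic_i^2\le3l$, so \eqref{eq:single} follows from \eqref{eq:hoeff}.

Take the sets $U_k$ of Lemma~\ref{lem:greedy} for $\mathcal X=\{x_{i,\eta}\}$. They do not depend on the signs. Put $K=\lceil60\log m\rceil$ and $k(l)=\lfloor l/K\rfloor$, so that $|U_{k(l)}|\le e^{l/12}$. Let $L$ be the largest $l\le m/2$ such that $(Pz)_{2l}^*>(Qz)_l^*$ for some $z\in U_{k(l)}$, with $L=0$ if there is no such $l$. By \eqref{eq:single} and the union bound,
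\[
\E L\le\sum_{l\ge1}l\,e^{l/12}e^{-l/6}\le144 .
\]

Now let $y\in B_{p^*}^n$ and $L<l\le m/2$. Choose $z\in U_{k(l)}$ attaining the minimum $d_{k(l)}=d_{k(l)}(y)$. Both $\|Py-Pz\|_\infty$ and $\|Qy-Qz\|_\infty$ are at most $d_{k(l)}$, whence
\[
(Py)_{2l}^*\le(Pz)_{2l}^*+d_{k(l)}\le(Qz)_l^*+d_{k(l)}\le(Qy)_l^*+2d_{k(l)} .
\]
For $2L+2\le j\le m$ we bound $(Py)_j^*$ by this inequality with $l=\lfloor j/2\rfloor$. Each $l$ is then used at most twice, and each $d_k$ at most $2K$ times. For $j\le2L+1$ we use $(Py)_j^*\le1$. The triangle inequality in $\ell_q^m$ gives
\[
\|Py\|_q\le(2L+1)^{1/q}+2^{1/q}\|Qy\|_q+2\Big(2K\sum_{k=0}^{m-1}d_k^q\Big)^{1/q}.
\]
Since $d_k\le1$ and $q\ge2$, we have $\sum_kd_k^q\le\sum_kd_k^2\le p$. Thus $\Delta(P,Q)\le(2L+1)^{1/q}+2(2Kp)^{1/q}$, and
\[
\big(\E\,\Delta(P,Q)^q\big)^{1/q}\le289^{1/q}+2(2Kp)^{1/q}\le C\,(p\log m)^{1/q}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
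Let $X'$ be an independent copy of $X$. Condition on both matrices and apply Lemma~\ref{lem:swap} with $x_{i,1}=X_i$ and $x_{i,-1}=X_i'$. The rows are independent, so exchanging $X_i$ with $X_i'$ for any set of indices preserves the law of $(X,X')$. Hence $(P,Q)$ has the same law as $(X,X')$, and
\begin{equation}\label{eq:delta}
\big(\E\,\Delta(X,X')^q\big)^{1/q}\le C\,(p\log m)^{1/q}\,(2\,\E R^q)^{1/q}.
\end{equation}
For every $y\in B_{p^*}^n$ we have $\|Xy\|_q\le2^{1/q}\|X'y\|_q+\Delta(X,X')$. Taking the $L_q$ norm with respect to $X'$, and then the supremum over $y$, we get
\[
\|X:\ell_{p^*}^n\to\ell_q^m\|\le2^{1/q}\sigma+\big(\E_{X'}\Delta(X,X')^q\big)^{1/q}.
\]
Now take the $L_q$ norm with respect to $X$ and use \eqref{eq:delta}.
\end{proof}

The two estimates in the last lemma correspond to Lemmas 3.1 and 3.2 of \cite{GHLP}, the second of which builds on \cite{vH}. We include short proofs.

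\begin{lem}\label{lem:gauss}
Let $X=G$ and $Z=\max_{i,j}|a_{ij}g_{ij}|$. Then
\[
\sigma\le\gamma_qD_2\qquad\text{and}\qquad(\E R^q)^{1/q}\le2\gamma_pD_1+4\gamma_q\,\E Z .
\]
\end{lem}

\begin{proof}
If $y\in B_{p^*}^n$, then $\sum_jy_j^2\le1$. The function $t\mapsto t^{q/2}$ is convex and vanishes at $0$, so
\[
\E\|Gy\|_q^q=\gamma_q^q\sum_i\Big(\sum_ja_{ij}^2y_j^2\Big)^{q/2}
\le\gamma_q^q\sum_jy_j^2\sum_i|a_{ij}|^q\le\gamma_q^qD_2^q .
\]

Next, let $b_i=\max_j|a_{ij}|$. Since $p\ge2$, the norm $\|X_i\|_p$ is a $b_i$-Lipschitz function of $(g_{ij})_{j\le n}$. Also $\E\|X_i\|_p\le(\E\|X_i\|_p^p)^{1/p}\le\gamma_pD_1$. By \eqref{eq:gauss}, for $t\ge0$,
\[
\Pro\big(\|X_i\|_p\le2\gamma_pD_1+t\big)\ge\Pro(b_i|g|\le t)\ge\Pro\big(\max_j|a_{ij}g_{ij}|\le t\big).
\]
Multiplying over the independent rows gives $\Pro(R\le2\gamma_pD_1+t)\ge\Pro(Z\le t)$. Therefore $(\E R^q)^{1/q}\le2\gamma_pD_1+(\E Z^q)^{1/q}$.

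Finally, $Z$ is $b$-Lipschitz with $b=\max_{i,j}|a_{ij}|\le\sqrt{\pi/2}\;\E Z$. Since $\gamma_q\ge1$, another application of \eqref{eq:gauss} gives $(\E Z^q)^{1/q}\le2\,\E Z+\gamma_qb\le4\gamma_q\,\E Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is Jensen's. The second is Theorem~\ref{thm:rows} for $X=G$, combined with Lemma~\ref{lem:gauss}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BvH} A.~S. Bandeira and R.~van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. 44 (2016), 2479--2506.

\bibitem{BMM} W.~Bednorz, R.~Martynek and R.~Meller, \emph{A candidate proof of the sharp Lata{\l}a--Strzelecka Gaussian matrix bound}, arXiv:2609.22927.

\bibitem{BGN} G.~Bennett, V.~Goodman and C.~M. Newman, \emph{Norms of random matrices}, Pacific J. Math. 59 (1975), 359--365.

\bibitem{Bor} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975), 207--216.

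\bibitem{BIK} W.~Burstein, A.~Iosevich and B.~Krause, \emph{Bourgain's $\Lambda(p)$ selection theorem: a greedy proof with polynomial failure bounds}, arXiv:2609.12566.

\bibitem{GLS} A.~J. Grove, N.~Littlestone and D.~Schuurmans, \emph{General convergence results for linear discriminant updates}, Mach. Learn. 43 (2001), 173--210.

\bibitem{GHLP} O.~Gu\'edon, A.~Hinrichs, A.~E. Litvak and J.~Prochno, \emph{On the expectation of operator norms of random matrices}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2169, Springer, 2017, 151--162; arXiv:1603.02401.

\bibitem{GMPT} O.~Gu\'edon, S.~Mendelson, A.~Pajor and N.~Tomczak-Jaegermann, \emph{Majorizing measures and proportional subsets of bounded orthonormal systems}, Rev. Mat. Iberoam. 24 (2008), 1075--1095.

\bibitem{GR} O.~Gu\'edon and M.~Rudelson, \emph{$L_p$-moments of random vectors via majorizing measures}, Adv. Math. 208 (2007), 798--823.

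\bibitem{vH} R.~van Handel, \emph{On the spectral norm of Gaussian random matrices}, Trans. Amer. Math. Soc. 369 (2017), 8161--8178.

\bibitem{L} R.~Lata{\l}a, \emph{Some estimates of norms of random matrices}, Proc. Amer. Math. Soc. 133 (2005), 1273--1282.

\bibitem{LvHY} R.~Lata{\l}a, R.~van Handel and P.~Youssef, \emph{The dimension-free structure of nonhomogeneous random matrices}, Invent. Math. 214 (2018), 1031--1080.

\bibitem{LS} R.~Lata{\l}a and M.~Strzelecka, \emph{Operator $\ell_p\to\ell_q$ norms of Gaussian matrices}, arXiv:2502.02186.

\bibitem{PT1} D.~M. Pellegrino and E.~V. Teixeira, \emph{The Adamczak--Prochno--Strzelecka--Strzelecki conjectures and a probabilistic Pitt theorem}, arXiv:2611.40095.

\bibitem{PT2} D.~M. Pellegrino and E.~V. Teixeira, \emph{Sharp discretization of $L_p$ norms}, arXiv:2611.40087.

\bibitem{Rud} M.~Rudelson, \emph{Random vectors in the isotropic position}, J. Funct. Anal. 164 (1999), 60--72.

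\bibitem{Seg} Y.~Seginer, \emph{The expected norm of random matrices}, Combin. Probab. Comput. 9 (2000), 149--166.

\bibitem{ST} V.~N. Sudakov and B.~S. Tsirelson, \emph{Extremal properties of half-spaces for spherically invariant measures}, J. Soviet Math. 9 (1978), 9--18.

\bibitem{Tal} M.~Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes}, Springer, 2014.

\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. 16 (1971), 264--280.

\bibitem{Zh} T.~Zhang, \emph{Covering number bounds of certain regularized linear function classes}, J. Mach. Learn. Res. 2 (2002), 527--550.

\end{thebibliography}

\end{document}
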